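\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Mc}{\mathcal{M}}
\newcommand{\Yc}{\mathcal{Y}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\ot}{\otimes}
\newcommand{\vt}{\vartheta}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}

\begin{document}
\title{On higher integrals and the derived anti-Yetter-Drinfeld correspondence.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We introduce integrals of order $n$ on a Hopf algebra $H$, the usual ones being of order $0$. We prove that generalized Yetter-Drinfeld modules and contramodules correspond at the level of bounded derived categories, in all charges, if and only if $H$ has an integral of some order. In that case the correspondence extends to unbounded complexes and to the mixed coefficients of Hopf-cyclic cohomology. No finiteness is assumed of $H$. If $H$ has countable dimension, we show that a single nonzero comodule of countable dimension and finite projective dimension already produces an integral. Finally, we determine the order for enveloping algebras in characteristic zero and for algebraic groups in every characteristic.
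\end{abstract}

\section{Introduction.}

Hopf-cyclic cohomology accepts two kinds of coefficients: the stable anti-Yetter-Drinfeld modules of \cite{hkrs} and their contramodule counterparts from \cite{br}. Shapiro \cite{sh} connected the two by a functor $M\mapsto\widehat M=\Hom(H,M)^H$ with a left adjoint $N\mapsto N'$, and extended both to the Yetter-Drinfeld objects of arbitrary charge from \cite{hks}. He proved that they are equivalences if $H$ is finite dimensional or cosemisimple. He also observed that in the absence of integrals $\widehat M=0$ for every finite dimensional $M$. This happens already for $H=U(\mathfrak g)$, so the functor loses the most familiar coefficients. Our goal is to find exactly when its derived functor recovers them.

An integral is a nonzero map from an injective comodule to $k$. We allow instead a complex of injective comodules in degrees $0,\dots,n$, and ask for a map to $k$ in the derived category that is nonzero on $H^0$. Theorem \ref{main} says that such an \emph{integral of order $n$} exists if and only if the derived functors are inverse equivalences of amplitude at most $n$ in every charge. The equivalences then also hold for the mixed coefficients, the homotopical version of the stable ones studied in \cite{sh2}. Theorem \ref{countable} gives a one-sided test: if $H$ has countable dimension, it is enough that $M\mapsto\widehat M$ have finite cohomological dimension. For such Hopf algebras the two halves of the Gorenstein condition, finite projective dimension of cofree comodules and finite injective dimension of free contramodules, are thus equivalent.

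The closest earlier work is Positselski's. His comodule-contramodule correspondence holds for every coalgebra once derived categories are replaced by those of the second kind \cite{p2}. Our Proposition \ref{semi} is in substance a case of its relative version \cite{p1}, and is proved by his method. For ordinary derived categories he assumes homological finiteness, on both sides, of the coalgebra or of a dedualizing complex \cite{p3}; the underived case is discussed in \cite{p4}. What we add is that for a Hopf algebra these conditions reduce to one condition on the trivial comodule, which is also necessary, with no coherence hypothesis. The model for this is the classical equivalence between having an integral and having projective comodules (see \cite{lin}). Our definition also imitates the characteristic modules of Cornick and Kropholler \cite{ck}, and Theorem \ref{countable} parallels Emmanouil's theorem on group rings \cite{em}, from which we borrow the use of Mittag-Leffler arguments. The homological integrals of \cite{lwz}, recently related to generalized Yetter-Drinfeld modules in \cite{wz}, are different objects, as they are computed in $H$-modules.

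Two points remain unsettled. If only the anti-Yetter-Drinfeld charge is considered, we prove the necessity of an integral under an extra hypothesis, one that holds whenever there is a nonzero finite dimensional coefficient. Also, we do not know whether countability can be removed from Theorem \ref{countable}.

Section \ref{all} sets up the functors and the part of the correspondence that is valid for every $H$. Section \ref{int} introduces higher integrals and proves the main theorem. Section \ref{one} is devoted to the one-sided test, and Section \ref{ex} to examples.

A word on conventions: $H$ is a Hopf algebra with invertible antipode $S$ over a field $k$ of any characteristic. We write $\Delta(h)=h^1\ot h^2$ and $\rho(m)=m_0\ot m_1$. Comodules and contramodules are right ones, $\Mc^H$ is the category of comodules, and $\Ext$ is taken there unless we say otherwise. Complexes are cohomological and may be unbounded, their tensor products are formed with direct sums, and $[X,Y]$ denotes homotopy classes of chain maps. Countable means at most countable.

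\section{The correspondence for an arbitrary Hopf algebra.}\label{all}

\subsection{The adjoint pair.}

A contramodule is a vector space $N$ with a map $\alpha:\Hom(H,N)\to N$ such that $\alpha(\epsilon(-)n)=n$ and
$$\alpha\big(x\mapsto\alpha(y\mapsto f(x\ot y))\big)=\alpha\big(x\mapsto f(x^1\ot x^2)\big).$$
For a comodule $M$, the space $\widehat M=\Hom(H,M)^H$ of comodule maps is a contramodule via $\alpha(y\mapsto f_y)(x)=f_{x^1}(x^2)$. The left adjoint sends $N$ to the quotient $N'$ of the cofree comodule $N\ot H$ by the relations
\begin{equation}\label{rel}
\alpha(f)\ot x=f(x^1)\ot x^2.
\end{equation}
We use the following standard facts \cite{p2,p4}. Injective comodules are the summands of the cofree ones $V\ot H$, and are closed under direct sums. Projective contramodules are the summands of the free ones $\Hom(H,V)$, and are closed under products. The adjoint pair exchanges $V\ot H$ with $\Hom(H,V)$, and restricts to an equivalence between injective comodules and projective contramodules. The right derived functors of $\widehat{(-)}$ are $\Ext^j(H,-)$, and we denote the left derived functors of $(-)'$ by $L_j$.

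For a comodule $X$ with underlying vector space $\underline X$, there are natural isomorphisms
\begin{equation}\label{absorb}
X\ot H\simeq\underline X\ot H\simeq H\ot X,
\end{equation}
given by $x\ot h\mapsto x_0\ot x_1h$ and $h\ot x\mapsto x_0\ot hx_1$. Their inverses are obtained using $S$ and $S^{-1}$ respectively. In particular, a tensor product is injective as soon as one of its factors is.

Fix $i\in\mathbb Z$ and put $\vt=S^{-2i}$. If $V$ is a left $H$-module, then so are $V\ot H$ and $\Hom(H,V)$, via
\begin{equation}\label{actions}
h\cdot(v\ot x)=h^2v\ot h^3xS\vt(h^1),\qquad
(h\cdot f)(x)=h^2f\big(S(h^3)x\vt(h^1)\big).
\end{equation}

\begin{definition}
Let $\Yc_i$ be the category of left $H$-modules $M$ with a coaction $\rho:M\to M\ot H$ that is $H$-linear for \eqref{actions}. Let $\Cc_i$ be the category of left $H$-modules $N$ with a contraaction $\alpha:\Hom(H,N)\to N$ that is $H$-linear for \eqref{actions}.
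\end{definition}

These are the $YD_{i-1}$-modules and the $YD_{i+1}$-contramodules of \cite{sh}. Both categories are abelian, with kernels and cokernels computed in vector spaces. The anti-Yetter-Drinfeld case is $i=0$, while $\Yc_1$ consists of the Yetter-Drinfeld modules and contains $k$. Applying $\Delta$ to the last factor in \eqref{actions} shows that the cofree comodule $V\ot H$ lies in $\Yc_i$ for every $H$-module $V$.

\begin{lemma}[\cite{sh}]\label{lift}
With the actions induced by \eqref{actions}, the functors $(-)'$ and $\widehat{(-)}$ form an adjoint pair between $\Cc_i$ and $\Yc_i$, with the same unit and counit as before.
\end{lemma}

\begin{proof}
We recall the verification. Let $M\in\Yc_i$ and $f\in\widehat M$. Then $\rho((h\cdot f)(x))$ equals
$$h^4f\big(S(h^7)x^1\vt(h^1)\big)\ot h^5S(h^6)x^2\vt(h^2)S\vt(h^3)=(h\cdot f)(x^1)\ot x^2,$$
so $h\cdot f\in\widehat M$. For a family $F=(y\mapsto f_y)$, both $h\cdot\alpha(F)$ and $\alpha(h\cdot F)$ send $x$ to
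$$h^3f_{S(h^5)x^1\vt(h^1)}\big(S(h^4)x^2\vt(h^2)\big),$$
so $\widehat M\in\Cc_i$. The antipode axioms give, for any linear map $f$ from $H$ to an $H$-module,
$$(h^2\cdot f)\big(h^3xS\vt(h^1)\big)=hf(x).$$
This shows that the counit $f\ot x\mapsto f(x)$ is $H$-linear. For $N\in\Cc_i$ it also shows that $h\cdot(\alpha(f)\ot x)$ is congruent modulo \eqref{rel} to $h\cdot(f(x^1)\ot x^2)$. Hence $N'$ is a quotient of $N\ot H$ in $\Yc_i$. The unit $n\mapsto(x\mapsto n\ot x)$ is $H$-linear because $h^2\cdot(n\ot S(h^3)x\vt(h^1))=hn\ot x$.
\end{proof}

For $i=0$ there are natural automorphisms $\sigma(m)=m_1m_0$ of the objects of $\Yc_0$, and $\sigma(n)=\alpha(h\mapsto hn)$ of the objects of $\Cc_0$. Both functors carry $\sigma$ to $\sigma$ \cite{sh}. An object is \emph{stable} if $\sigma=1$. A \emph{mixed complex} is a complex in $\Yc_0$ or $\Cc_0$ with an endomorphism $b$ of degree $-1$ such that
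$$b^2=0,\qquad db+bd=1-\sigma.$$
Maps and homotopies of mixed complexes are required to commute with $b$ in the graded sense. Derived categories, mixed or not, are obtained from homotopy categories by killing the objects that are acyclic for $d$.

\subsection{Resolutions.}

Call a complex $X$ of comodules \emph{coacyclic} if $[X,I]=0$ for every complex $I$ of injective comodules. Call a complex $Y$ of contramodules \emph{contraacyclic} if $[P,Y]=0$ for every complex $P$ of projective contramodules. Testing against the shifts of $H$ and $H^*$ shows that such complexes are acyclic. A complex of injectives is coacyclic exactly when it is contractible, and likewise for projectives.

\begin{lemma}\label{tot}
The direct sum totalization of an exact sequence $0\to X\to X^0\to X^1\to\cdots$ of complexes of comodules is coacyclic. The product totalization of an exact sequence $\cdots\to Y_1\to Y_0\to Y\to0$ of complexes of contramodules is contraacyclic.
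\end{lemma}

\begin{proof}
Take the Hom complex into $I$, respectively out of $P$. In both cases we get the product totalization of an exact sequence $\cdots\to E_2\to E_1\to E_0\to0$ of complexes of vector spaces. Given a cocycle, exactness lets us remove its components in $E_0,E_1,\dots$ one after another by subtracting the coboundaries of elements of $E_1,E_2,\dots$. These elements assemble to a primitive in the product.
\end{proof}

The \emph{semiderived category} of $\Yc_i$ is the quotient of its homotopy category by the complexes that are coacyclic as complexes of comodules. That of $\Cc_i$ is defined using contraacyclicity, and the mixed versions are defined in the same way. Let $\Yc_i^{inj}$ and $\Cc_i^{proj}$ consist of the objects that are injective as comodules and projective as contramodules respectively.

\begin{proposition}\label{semi}
For every $H$ and $i$, the adjoint pair induces an equivalence between the semiderived categories of $\Yc_i$ and $\Cc_i$. It descends to an equivalence $D(\Yc_i)\simeq D(\Cc_i)$ provided that
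\begin{equation}\label{acyc}
X\text{ is acyclic}\iff\widehat X\text{ is acyclic}
\end{equation}
for all complexes $X$ of injective comodules. For $i=0$ both statements also hold for mixed complexes.
\end{proposition}

\begin{proof}
A complex $M$ in $\Yc_i$ embeds via $\rho$ into the complex $J=M\ot H$ in $\Yc_i^{inj}$. A complex $N$ in $\Cc_i$ is a quotient, via $\alpha$, of the complex $P=\Hom(H,N)=\widehat{N\ot H}$ in $\Cc_i^{proj}$.

If $M$ is mixed, replace $J$ by the mixed complex with terms $J^m\oplus J^{m-1}$ and
$$d(x,y)=(dx,(1-\sigma)x-dy),\qquad b(x,y)=(y,0),$$
into which $M$ embeds by $(\rho,\rho b)$. If $N$ is mixed, replace $P$ by the mixed complex with terms $P^m\oplus P^{m+1}$ and
$$d(x,y)=(dx+(1-\sigma)y,-dy),\qquad b(x,y)=(0,x),$$
which maps onto $N$ by $(x,y)\mapsto\alpha x+b\alpha y$.

Iterate and totalize. By Lemma \ref{tot}, every $M$ maps with coacyclic cone to a complex in $\Yc_i^{inj}$, and every $N$ receives a map with contraacyclic cone from a complex in $\Cc_i^{proj}$, all within mixed complexes when relevant. So the semiderived categories are the homotopy categories of such complexes modulo those whose underlying complex of comodules, or contramodules, is contractible. The derived categories are the same homotopy categories modulo the acyclic complexes.

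By Lemma \ref{lift} we have an equivalence $\Yc_i^{inj}\simeq\Cc_i^{proj}$ that lifts the one between injective comodules and projective contramodules, and preserves $\sigma$ when $i=0$. It therefore matches the subcategories to be killed in the semiderived case. Under \eqref{acyc} it does so in the derived case as well.
\end{proof}

On a single object the resolutions just constructed are the usual injective and projective ones. Thus the images of $M\in\Yc_i$ and $N\in\Cc_i$ have cohomology $\Ext^j(H,M)$ in degree $j$ and $L_jN$ in degree $-j$ respectively.

\section{Higher integrals.}\label{int}

From now on $k\to I$ is a fixed injective resolution of the trivial comodule.

\begin{definition}
An integral of order $n\ge0$ on $H$ is a complex $\tau$ of injective comodules, zero outside of the degrees $0,\dots,n$, together with a chain map $e:\tau\to I$ that is nonzero on $H^0$.
\end{definition}

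Giving $e$ up to homotopy is the same as giving a morphism $\tau\to k$ in $D(\Mc^H)$. An integral of order $n$ is also one of every larger order. One of order $0$ exists exactly when there is a nonzero comodule map $H\to k$, that is, a nonzero integral in the usual sense.

\subsection{From an integral to the correspondence.}

The tensor product spreads an integral from $k$ to all complexes. This yields the following estimate.

\begin{proposition}\label{key}
Suppose that $H$ has an integral of order $n$. Let $X$ be any complex of injective comodules and let $m\in\mathbb Z$.
\begin{enumerate}
\item[(a)] If $H^j(X)=0$ for $m-n\le j\le m$, then $H^m(\widehat X)=0$.
\item[(b)] If $H^j(\widehat X)=0$ for $m\le j\le m+n$, then $H^m(X)=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $B=H^0(\tau)\subset\tau^0$ and let $\pi:B\to k$ be the surjection induced by $e$. For every complex $V$ of comodules, the map $V\to I\ot V$ has coacyclic cone by Lemma \ref{tot}, and its composite with $\pi\ot V$ factors through $\tau\ot V$. Note that $H^j(\widehat X)=[H,X[j]]$.

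(a) The cone of $X\to I\ot X$ is a coacyclic complex of injectives, so this map is a homotopy equivalence. Hence $\pi\ot X:B\ot X\to X$ factors through $\tau\ot X$ up to homotopy. By \eqref{absorb} the map $\pi\ot H$ has a section $s$ in $\Mc^H$. Any chain map $f:H\to X[m]$ therefore satisfies
$$f=f\circ(\pi\ot H)\circ s=(\pi\ot X[m])\circ(B\ot f)\circ s,$$
and it is enough to prove that $[H,(\tau\ot X)[m]]=0$.

The complex $\tau\ot X$ has a finite degreewise split filtration with quotients $(\tau^a\ot X)[-a]$, where $0\le a\le n$. By \eqref{absorb} again, $\tau^a\ot X$ is a summand of the complex $U\ot\underline X\ot H$ for some vector space $U$. Finally,
$$[H,(U\ot\underline X\ot H)[m-a]]=\Hom\big(H,U\ot H^{m-a}(X)\big)=0.$$

(b) Let $V\subset X^m$ be the comodule of cocycles and $f:V\to X[m]$ the inclusion. Since $X$ consists of injectives, $f$ extends up to homotopy to $I\ot V$. Thus $f\circ(\pi\ot V)$ factors up to homotopy through $\tau\ot V$. Each $\tau^a\ot V$ is a summand of a direct sum of copies of $H$, so $[\tau^a\ot V,X[m+a]]$ is a summand of a product of copies of $H^{m+a}(\widehat X)=0$. It follows that $[\tau\ot V,X[m]]=0$. So $f\circ(\pi\ot V)$ is null-homotopic, and its image consists of coboundaries. That image is all of $V$.
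\end{proof}

\subsection{From the correspondence to an integral.}

Let $M$ be a comodule with an injective resolution $J$, and let $n\ge0$. Set
\begin{equation}\label{N}
N=\operatorname{coker}\big(\widehat{J^n}\to\widehat{J^{n+1}}\big),
\end{equation}
and extend this presentation to a projective resolution
$$\cdots\to P^{n-2}\to P^{n-1}\to\widehat{J^n}\to\widehat{J^{n+1}}\to N\to0.$$
Applying $(-)'$ and splicing with $J$ produces a complex $T$ of injectives, with $T^j=(P^j)'$ for $j<n$ and $T^j=J^j$ for $j\ge n$. By construction
\begin{equation}\label{T}
H^0(T)=L_{n+1}N,\qquad
H^j(\widehat T)=\begin{cases}0,&j\le n,\\ \Ext^j(H,M),&j>n.\end{cases}
\end{equation}

\begin{lemma}\label{splice}
If $H^0(T)=0$ and $M$ has a nonzero finite dimensional quotient comodule, then $H$ has an integral of order $n$.
\end{lemma}

\begin{proof}
The terms of $\widehat J$ are projective, and $\widehat T$ is exact in degrees $\le n$. So the identity in degrees $\ge n$ extends, by descending induction, to a chain map $\widehat J\to\widehat T$. Let $u:J\to T$ correspond to it, and put $\Gamma=\operatorname{cone}(u)[-1]$, so that $\Gamma^j=J^j\oplus T^{j-1}$. As $H^0(T)=0$, the projection $\Gamma\to J$ is onto on $H^0$.

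The terms $J^j$ and $T^j$ with $j\ge n$ form a degreewise split subcomplex of $\Gamma$. It is the shifted cone of an identity map, hence contractible. Thus $\Gamma$ is homotopy equivalent to the quotient, a complex of injectives that vanishes in degrees $>n$. Let $\tau$ be the subcomplex of that quotient formed by the terms of degree $\ge0$. We obtain a chain map $\tau\to J$ that is still onto on $H^0$.

Now let $M\to V$ be a nonzero finite dimensional quotient. The composite
$$V^*\ot\tau\to V^*\ot M\to V^*\ot V\to k$$
in $D(\Mc^H)$ is onto on $H^0$, and so is an integral of order $n$.
\end{proof}

\begin{proposition}\label{nec}
Suppose that some object of $\Yc_i$ has a nonzero finite dimensional quotient comodule.
\begin{enumerate}
\item[(a)] If $L_{n+1}$ vanishes on $\Cc_i$, then $H$ has an integral of order $n$.
\item[(b)] If each $N\in\Cc_i$ has only finitely many nonzero $L_jN$, then $H$ has an integral of some order.
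\end{enumerate}
\end{proposition}

\begin{proof}
Resolve the given object within $\Yc_i^{inj}$. Then the contramodule \eqref{N} lies in $\Cc_i$, and (a) follows from \eqref{T} and Lemma \ref{splice}. If $H$ has no integral of any order, then (a) gives objects $N_j\in\Cc_i$ with $L_jN_j\ne0$ for all $j\ge1$. Each is a summand of $\prod_jN_j\in\Cc_i$, which proves (b).
\end{proof}

The hypothesis always holds for $i=1$. It holds for $i=0$ if there is a nonzero finite dimensional anti-Yetter-Drinfeld module, for instance if $H$ has a modular pair in involution. We can now collect the results of this section.

\begin{theorem}\label{main}
For any $H$ and $n\ge0$ the following are equivalent.
\begin{enumerate}
\item[(1)] $H$ has an integral of order $n$.
\item[(2)] $L_jN=0$ for all contramodules $N$ and all $j>n$.
\item[(3)] Free contramodules have injective dimension at most $n$.
\item[(4)] For every $i$, the derived functors of $\widehat{(-)}$ and $(-)'$ are inverse equivalences
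$$D(\Yc_i)\simeq D(\Cc_i)$$
that send $\Yc_i$ to complexes with cohomology in degrees $[0,n]$, and $\Cc_i$ to complexes with cohomology in degrees $[-n,0]$.
\end{enumerate}
When these hold, the equivalences restrict to $D^+$, $D^-$ and $D^b$, and the derived categories of mixed anti-Yetter-Drinfeld modules and contramodules are equivalent. Moreover, the least possible $n$ is the projective dimension of the comodule $H$, and is the largest $j$ with $\Ext^j(H,k)\ne0$.

If $H$ has no integral of any order, then for $i=1$, and for every $i$ as in Proposition \ref{nec}, the derived functor of $(-)'$ does not preserve bounded complexes.
\end{theorem}

\begin{proof}
Assume (1). Proposition \ref{key} gives \eqref{acyc}, so Proposition \ref{semi} provides the equivalences, including the mixed one. Let $X$ be a complex of injectives. By Proposition \ref{key}, if $X$ has cohomology in $[a,c]$ then $\widehat X$ has cohomology in $[a,c+n]$, and if $\widehat X$ has cohomology in $[a,c]$ then $X$ has cohomology in $[a-n,c]$. Here $a$ and $c$ may be infinite. This proves (4), (2), the claims about boundedness, and the vanishing of $\Ext^j(H,-)$ for $j>n$.

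Each of (2) and (4) implies (1) by Proposition \ref{nec}(a) with $i=1$. By adjunction, contramodule maps $P\to\Hom(H,V)$ are the same as linear maps $P'\to V$. So the $j$-th Ext of contramodules from $N$ to $\Hom(H,V)$ is $\Hom(L_jN,V)$, whence (2) and (3) are equivalent.

Suppose that an integral exists. The complex $I$ is not acyclic, so $\widehat I$ is not either, and there is a largest $a$ with $\Ext^a(H,k)\ne0$. Form $T$ from $M=k$ with $a$ in place of $n$. By \eqref{T} the complex $\widehat T$ is acyclic, hence so is $T$, and Lemma \ref{splice} gives an integral of order $a$. The projective dimension of $H$ is at least $a$ and at most the order of any integral, so the three numbers agree. The last assertion is Proposition \ref{nec}(b).
\end{proof}

Strictly stable coefficients are recovered one degree at a time.

\begin{corollary}\label{strata}
Let $H$ have an integral of order $n$, and let $0\le a\le n$. Then $\Ext^a(H,-)$ and $L_a$ are inverse equivalences between
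$$\{M\in\Yc_i\mid\Ext^j(H,M)=0\text{ for }j\ne a\}\quad\text{and}\quad\{N\in\Cc_i\mid L_jN=0\text{ for }j\ne a\}.$$
For $i=0$ they match the stable objects.
\end{corollary}

\begin{proof}
The first claim is immediate from Theorem \ref{main}. If $J$ is a resolution of $M$ in $\Yc_0^{inj}$, then $\sigma_J$ extends $\sigma_M$ and $\widehat{\sigma_J}=\sigma_{\widehat J}$. So $\Ext^a(H,-)$ carries $\sigma$ to $\sigma$, and it is faithful on the category in question.
\end{proof}

\section{A one-sided test.}\label{one}

Theorem \ref{main} detects integrals through the functor $(-)'$. We now do so through $\widehat{(-)}$, working entirely with comodules. The first step is to make the vanishing of $\Ext$ visible on finite dimensional pieces.

\begin{lemma}\label{ml}
Let $W_0\subset W_1\subset\cdots$ be finite dimensional comodules with union $W$. If $\Ext^q(W,-)=\Ext^{q+1}(W,-)=0$, then there is an $s$ such that the restriction $\Ext^q(W_s,M)\to\Ext^q(W_0,M)$ is zero for all $M$.
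\end{lemma}

\begin{proof}
The telescope sequence
\begin{equation}\label{tel}
0\to\bigoplus_sW_s\to\bigoplus_sW_s\to W\to0
\end{equation}
shows that for every $M$ the endomorphism $\partial(x)_s=x_s-x_{s+1}|_{W_s}$ of $\prod_s\Ext^q(W_s,M)$ is bijective. Suppose that for every $t$ there are a comodule $M_t$ and a class $e_t\in\Ext^q(W_t,M_t)$ with $e_t|_{W_0}\ne0$. Take $M=\bigoplus_tM_t$ and solve $\partial x=(e_s)_s$. By the injectivity of $\partial$ for $M_t$, the $M_t$-component of $x_s$ must be $e_t|_{W_s}$ for $s\le t$, and $0$ for $s>t$. So all components of $x_0$ are nonzero. This is impossible: $W_0$ is finite dimensional and sums of injectives are injective, so $\Ext^q(W_0,M)=\bigoplus_t\Ext^q(W_0,M_t)$.
\end{proof}

Call a morphism in $D(\Mc^H)$ out of a comodule \emph{phantom} if it vanishes on all finite dimensional subcomodules. The next lemma is a version of the familiar vanishing of composites of phantom maps (see \cite{cs}).

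\begin{lemma}\label{phantom}
If $U$ has countable dimension and $\phi:U\to Y$ is phantom, then $\phi\ot\phi=0$.
\end{lemma}

\begin{proof}
Write $U$ as the union of a chain of finite dimensional subcomodules $U_s$. Put $F=\bigoplus_sU_s$, and let $\delta_U:U\to F[1]$ be the class of the sequence \eqref{tel} for $U$. The phantom morphisms out of $U$ are exactly those that factor through $\delta_U$. So it suffices to treat $\delta_U\ot\delta_U$, which up to sign is $(F\ot\delta_U)[1]\circ(\delta_U\ot U)$.

The morphism $\delta_U\ot U$ vanishes on each $U_s\ot U_s$. Hence it equals $g[1]\circ\delta_{U\ot U}$ for a comodule map $g:\bigoplus_sU_s\ot U_s\to F\ot U$. Each $g(U_s\ot U_s)$ lies in some $F\ot U_t$, on which $F\ot\delta_U$ vanishes. Thus $(F\ot\delta_U)\circ g=0$.
\end{proof}

\begin{theorem}\label{countable}
Let $H$ have countable dimension. If some nonzero comodule of countable dimension has finite projective dimension, then $H$ has an integral of some order. Furthermore, the conditions of Theorem \ref{main} are equivalent to:
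\begin{enumerate}
\item[(5)] $\Ext^j(H,M)=0$ for all comodules $M$ and all $j>n$.
\end{enumerate}
\end{theorem}

\begin{proof}
Apply Lemma \ref{ml} to the given comodule, with $W_0\ne0$ and $q\ge1$ exceeding its projective dimension. Let $f:W_0\to W_s$ be the resulting inclusion. Tensoring with a finite dimensional comodule on either side has an exact right adjoint, given by the appropriate dual, and these adjunctions pass to $D(\Mc^H)$. Let $\eta:k\to C={}^*W_0\ot W_s$ be the nonzero map adjoint to $f$.

We claim that $\eta[q]\circ\beta=0$ for every finite dimensional $V$ and every $\beta:V\to k[q]$. This composite is adjoint to
$$f\ot\beta=(W_s\ot\beta)\circ(f\ot V).$$
Moving $V$ to the target identifies the latter with an element in the image of the restriction
$$\Ext^q(W_s,W_s\ot V^*)\to\Ext^q(W_0,W_s\ot V^*).$$
That restriction is zero, which proves the claim.

Put $\overline H=H/k1$ and $\Omega=\overline H^{\ot q}$. Splicing the sequences
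$$0\to\overline H^{\ot j}\to\overline H^{\ot j}\ot H\to\overline H^{\ot(j+1)}\to0,\qquad 0\le j<q,$$
gives a triangle $\Omega[-q]\xrightarrow{\gamma}k\to\tau_0$, where $\tau_0$ is a complex of injectives in degrees $0,\dots,q-1$. By the claim, $(\eta\gamma)[q]:\Omega\to C[q]$ is phantom. Since $\Omega$ has countable dimension, Lemma \ref{phantom} gives $(\eta\ot\eta)\circ(\gamma\ot\gamma)=0$.

So the nonzero map $\eta\ot\eta:k\to E=C\ot C$ factors through the cone of $\gamma\ot\gamma$. By the octahedral axiom this cone is an extension of $\tau_0$ by $\tau_0\ot\Omega[-q]$. It is therefore represented by a complex $\tau_1$ of injectives in degrees $0,\dots,2q-1$. The composite
$$E^*\to E^*\ot\tau_1\to E^*\ot E\to k$$
is the transpose of $\eta\ot\eta$, which is nonzero. Thus $E^*\ot\tau_1\to k$ is an integral.

If (5) holds, the above applies to the comodule $H$, and Theorem \ref{main} shows that the least order of an integral is at most $n$. The implication from (1) to (5) is part of that theorem.
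\end{proof}

\section{Examples.}\label{ex}

Write $o(H)\in\{0,1,\dots,\infty\}$ for the least order of an integral on $H$.

\begin{lemma}\label{findim}
If a comodule has finite injective dimension $m$, then $o(H)\ge m$. If $k$ has finite injective dimension $m$, then $o(H)=m$.
\end{lemma}

\begin{proof}
Let $M$ have injective dimension $m$. Choose $V$ with $\Ext^m(V,M)\ne0$ and embed it into a cofree comodule. Restriction to $V$ is onto on $\Ext^m(-,M)$, so $\Ext^m(H,M)\ne0$, and $o(H)\ge m$ by Theorem \ref{main}. If $M=k$, then an injective resolution of length $m$ is itself an integral of order $m$.
\end{proof}

For instance, the shuffle Hopf algebra on a nonzero vector space of any dimension has $o(H)=1$. The tensor product of integrals on $H_1$ and $H_2$ is an integral on $H_1\ot H_2$. Taking $H_2$ finite dimensional and not cosemisimple gives examples where $o(H)$ is finite while $k$ has infinite injective dimension.

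\subsection{The case of $H=U(\mathfrak g)$.}

\begin{proposition}
In characteristic $0$ we have $o(U(\mathfrak g))=\dim\mathfrak g$, understood as $\infty$ when $\mathfrak g$ is infinite dimensional.
\end{proposition}

\begin{proof}
As a coalgebra $U(\mathfrak g)$ is $\operatorname{Sym}(\mathfrak g)$. Decompose the vector space $\mathfrak g$ as $\mathfrak g_1\oplus\mathfrak g_2$ with $\dim\mathfrak g_1=m<\infty$. The polynomial de Rham complex in the $\mathfrak g_1$ directions, $\Lambda^\bullet\mathfrak g_1\ot\operatorname{Sym}(\mathfrak g)$, is an injective resolution of $\operatorname{Sym}(\mathfrak g_2)$. It has length $m$ and gives $\Ext^m(k,\operatorname{Sym}(\mathfrak g_2))=\Lambda^m\mathfrak g_1\ne0$. Now use Lemma \ref{findim}.
\end{proof}

Let $\dim\mathfrak g=m<\infty$. Applying $\widehat{(-)}$ to the above resolution of $k$ gives the Koszul complex of $k[[x_1,\dots,x_m]]$. By induction on length, for finite dimensional $M$ the space $\Ext^\bullet(H,M)$ is concentrated in degree $m$, where it has dimension $\dim M$. So the finite dimensional stable coefficients, which $\widehat{(-)}$ annihilates when $m>0$, embed fully faithfully into stable contramodules by Corollary \ref{strata}.

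\subsection{The case of $H=\mathcal O(G)$.}

\begin{proposition}
Let $G$ be a smooth affine algebraic group over an algebraically closed field $k$. In characteristic $0$, the number $o(\mathcal O(G))$ is the dimension of the unipotent radical of $G$. In characteristic $p>0$, it is $0$ if the identity component $G^0$ is a torus, and $\infty$ otherwise.
\end{proposition}

\begin{proof}
In characteristic $0$, let $U$ be the unipotent radical and $\mathfrak u$ its Lie algebra. Then $H^j(G,M)=H^j(\mathfrak u,M)^{G/U}$ for all rational modules $M$ \cite{ho}. This vanishes for $j>\dim U$, and is nonzero for $j=\dim U$ and $M=\Lambda^{\dim U}\mathfrak u$. So Lemma \ref{findim} applies.

Let the characteristic be $p$. If $G^0$ is a torus, then $\mathcal O(G/G^0)$ is injective, being induced from an injective $G^0$-module. Summation over $G/G^0$ is then an integral of order $0$.

Otherwise $G$ contains a copy of $\mathbb G_a$, and hence a subgroup $E\simeq(\mathbb Z/p)^r$ for every $r$. Suppose that $\tau\to k$ is an integral, and choose a finite dimensional subcomodule $B\subset H^0(\tau)$ that maps onto $k$. As $E$ acts freely on the affine variety $G$, the $kE$-module $\mathcal O(G)$ is projective. So $\tau$ restricts to a bounded complex of projective $kE$-modules in degrees $\ge0$. It thus admits no nonzero morphism to $K[1]$ in the derived category, where $K$ is the augmentation ideal of $kE$. Consequently $B\to k$ lifts to a map of $kE$-modules $B\to kE$. The lift is onto because $kE$ is local. This gives $\dim B\ge p^r$ for all $r$, a contradiction.
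\end{proof}

\begin{remark}
In both families $S^2=1$, so $k$ is an anti-Yetter-Drinfeld module and Proposition \ref{nec} applies with $i=0$. For these Hopf algebras the anti-Yetter-Drinfeld correspondence therefore holds on bounded derived categories exactly when the number computed above is finite. For $SL_2$ it holds without deriving in characteristic $0$. In characteristic $p$ it fails even on bounded derived categories, although Proposition \ref{semi} still provides the semiderived equivalence.
\end{remark}

\end{document}
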